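\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\cal U}}
\newcommand{\sd}{{\rm sd}}

\title{\bf THE LEAST STANLEY DEPTH OF A SQUAREFREE MONOMIAL IDEAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the least Stanley depth of a nonzero squarefree monomial ideal in
$n$ variables is exactly $\lfloor\sqrt{4n+5}\rfloor-2$, closing the gap left by
Fl{\o}ystad and Herzog. We also find the minimum when the degrees of the
generators are bounded from below. Our tool is a single family of cyclic words
with a dummy symbol that serves all these ideals at once.
\end{abstract}

\section{Introduction}

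In \cite{FH} Fl{\o}ystad and Herzog were led to the following question about
finite sets. Call a nonempty family $\U$ of subsets of $[n]:=\{1,\dots,n\}$ an
{\em up-set} if it contains all the supersets of its members. For
$A\subseteq B\subseteq [n]$ the {\em interval} $[A,B]$ consists of the sets $X$
with $A\subseteq X\subseteq B$. We call $A$ its {\em bottom} and $B$ its
{\em top}. Let $\sd(\U)$ be the largest $k$ for which $\U$ can be partitioned
into intervals whose tops all have at least $k$ elements. How small can
$\sd(\U)$ be?

Let $s(n)$ denote the minimum of $\sd(\U)$ over all up-sets on $[n]$. It is
proved in \cite{FH} that $s(n)\geq 2t+1$ whenever $n+1\geq(2t+1)(t+1)$.
Together with the examples recalled below this gives
\begin{equation}\label{eq:prev}
(1-o(1))\sqrt{2n}\;\leq\; s(n)\;\leq\;(1+o(1))\,2\sqrt{n}.
\end{equation}
(The introduction of the arXiv version of \cite{FH} writes $2\sqrt n$ for the
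order of the lower bound, but the bound stated in its abstract and proved in the
paper is the one above.) To our knowledge the gap in (\ref{eq:prev}) has not been
narrowed since. Our main purpose is to close it. We will prove that for every
$n\geq 1$
\begin{equation}\label{eq:main}
s(n)=\left\lfloor\sqrt{4n+5}\right\rfloor-2 .
\end{equation}

The question comes from commutative algebra. Let $R=K[x_1,\dots,x_n]$, where $K$
is a field. A {\em Stanley decomposition} of a finitely generated $\Z^n$--graded
$R$--module writes it as a finite direct sum of vector spaces $uK[Z]$. Here $u$
is homogeneous, $Z$ is a set of variables and $uK[Z]$ is free over $K[Z]$. The
{\em Stanley depth} of the module is the largest $k$ for which there is such a
decomposition with $|Z|\geq k$ in every summand \cite{St}. The supports of the
monomials of a nonzero squarefree monomial ideal form an up-set $\U$, and every
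up-set arises in this way. By a theorem of Herzog, Vladoiu and Zheng \cite{HVZ}
the Stanley depth of the ideal equals $\sd(\U)$. Thus $s(n)$ is the least Stanley
depth of a nonzero squarefree monomial ideal in $n$ variables.

The proof becomes more natural if we ask for more. For $1\leq d\leq n$ we define
\begin{equation}\label{eq:snd}
s(n,d)=\min\{\sd(\U)\;;\;\;|X|\geq d\ \mbox{ for all }X\in\U\}.
\end{equation}
This corresponds to ideals generated in degrees at least $d$. The only up-set
containing the empty set is a single interval with top $[n]$, so $s(n)=s(n,1)$.
Let us also write
\begin{equation}\label{eq:v}
v(n,i)=i+\left\lfloor\frac{n-i}{i+1}\right\rfloor
      =i-1+\left\lfloor\frac{n+1}{i+1}\right\rfloor .
\end{equation}
The up-set of all sets with at least $i$ elements belongs to the
{\em squarefree Veronese ideal} of degree $i$. Cimpoea\c{s} \cite{Ci} and Keller,
Shen, Streib and Young \cite{KSSY} showed that its Stanley depth is at most
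$v(n,i)$ and conjectured equality. Taking $i$ close to $\sqrt n$ gives the upper
bound in (\ref{eq:prev}). A comparison with these ideals also led Shen
\cite[Conjecture 2.6]{Sh} to propose a lower bound for all squarefree ideals
generated in degrees at least $d$. We will determine the best possible bound in
terms of $n$ and $d$:
\begin{equation}\label{eq:general}
s(n,d)=\min_{d\leq i\leq n}v(n,i).
\end{equation}
In particular, the Veronese value $v(n,d)$ is a lower bound for this whole class
as soon as $d\geq\sqrt{n+1}-1$. For smaller $d$ one might hope that it remains a
lower bound at least for the ideals generated in the single degree $d$. We will
see that this fails for $d=4$.

Our construction resembles those of K\"orner, Malvenuto and
Simonyi \cite{KMS} for graph--different permutations. They work with words in
which all the irrelevant entries are replaced by a dummy symbol $\star$. An
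interval $[A,B]$ is such a word, having $1$ on $A$, $\star$ on $B\setminus A$ and
$0$ elsewhere. Two intervals are disjoint precisely when their words are
$K_2$--different, that is, when one has $0$ in a position where the other has
$1$. Two of our devices have counterparts in \cite{KMS}. The first is to shift one block of
useful symbols around a cycle about twice as long as the block
\cite[Proposition 4]{KMS}. The second is to substitute a further construction
into the positions still occupied by stars \cite[Lemma 3]{KMS}.

The closest earlier work on interval partitions is the following. Cyclic
constructions were introduced into the subject by Bir\'o, Howard, Keller, Trotter
and Young \cite{BHKTY}. When $n=(i+1)b-1$, our intervals with bottoms of size $i$
are those given by the block structures of \cite{KSSY}. They were recently found
again by Dong and Mao \cite{DM} by means of the cycle lemma. Ge, Lin and Shen
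\cite{GLS} extended these intervals to larger $n$ and selected greedily among
intervals with bottoms of different sizes, a strategy also followed in \cite{FH}
and here. Their disjointness criterion \cite[Proposition 3.5]{GLS} requires the
product $(i+1)b$ of bottom size plus one and block length to be nondecreasing in
$i$. In an optimal construction this product first increases and then decreases.
The new ingredient of the present paper is a way of passing through the
decreasing half without any loss.

\section{Up-sets and cyclic words}

We start with the known upper bound, whose proof is short enough to be included.

\begin{lem}\label{lem:upper} {\rm (\cite{Ci}, \cite{KSSY})}
For $1\leq i\leq n$ the up-set of all sets with at least $i$ elements satisfies
$\sd(\U)\leq v(n,i)$.
\end{lem}

\proof
Consider a partition with all tops of size at least $k$. Each $i$--element set is
minimal in $\U$, so it is the bottom of its own interval. This interval contains
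at least $k-i$ sets of size $i+1$. Hence
$(k-i)\binom{n}{i}\leq\binom{n}{i+1}$, that is, $k-i\leq (n-i)/(i+1)$.
\hfill$\Box$

\medskip
In the rest of this section we construct partitions. We identify $[n]$ with the
cycle $\Z_n$. An {\em arc starting at $a$} is a set $\{a,a+1,\dots,a+\ell-1\}$
with $1\leq\ell\leq n$.

Fix integers $i\geq1$ and $b\geq 2$ and a set $Q\subseteq\Z_n$ with
\begin{equation}\label{eq:Q}
|Q|=(i+1)b-1.
\end{equation}
The elements of $Q$ will be called {\em active} positions. We assign a word to
every $i$--element set $A\subseteq \Z_n$. Start with $\star$ in the active
positions and $0$ in the others. Now treat the elements of $A$ one after the
other, say in increasing order. When $a$ is treated, we scan the positions
$a,a+1,\dots$ around the cycle and overwrite by $0$ the first $b$ stars we meet.
We say that these $b$ positions are {\em taken} by $a$. By (\ref{eq:Q}) we never
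run out of stars, and exactly $b-1$ of them survive. Let $F(A)$ be the set of
their positions. If $a\in A$ still carries a star at its own turn, then that star
is the first to be overwritten. Thus $A\cap F(A)=\emptyset$. Finally we write $1$
in the positions of $A$. The resulting word describes the interval
$$W(A)=[A,\;A\cup F(A)],$$
whose top has $i+b-1$ elements.

For $i=1$, $b=r+1$ and $Q=\Z_{2r+1}$ our words are the cyclic shifts of
$1\,0^r\star^r$. This is the construction of \cite{KMS} for the star $K_{1,r}$,
with all the leaves written as $0$. For larger $i$, every further element of $A$
substitutes one more block into the stars left by the previous ones.

The bottom of $W(A)$ can be read off from any member of the interval.

\begin{defi}
Let $X\subseteq\Z_n$. An element $x\in X$ is {\em served} (with respect to $Q$
and $b$) if some arc $J$ starting at $x$ satisfies
$$|Q\cap J|\geq b\,|X\cap J|.$$
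The set of served elements of $X$ is denoted by $M(X)$.
\end{defi}

\begin{lem}\label{lem:read}
If $|A|=i$ and $X\in W(A)$, then $M(X)=A$.
\end{lem}

\proof
The set $F(A)$ is nonempty since $b\geq2$. A position of $F(A)$ carries a star
throughout the construction, so no scan reaches it. In other words,

\smallskip
\noindent$(*)$\quad if $z$ is taken by $a$, then the arc from $a$ to $z$ contains
no element of $F(A)$.
\smallskip

Let first $a\in A$, and let $J$ be the longest arc starting at $a$ that avoids
$F(A)$. By $(*)$, all the positions taken by the elements of $A\cap J$ lie in
$J$. As $X\subseteq A\cup F(A)$, we also have $X\cap J=A\cap J$. Therefore
$$|Q\cap J|\geq b\,|A\cap J|=b\,|X\cap J|,$$
and $a$ is served.

Next let $y\in X\setminus A$, so that $y\in F(A)$. Let $J$ be any arc starting at
$y$. If $z\in J$ is taken by $a$, then by $(*)$ the arc from $a$ to $z$ does not
contain $y$. Hence $a$ lies between $y$ and $z$, and so $a\in J$. Thus $J$
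contains at most $b|A\cap J|$ taken positions. Its other active positions belong
to $F(A)$, whence
$$|Q\cap J|\leq b\,|A\cap J|+b-1<b\,(|A\cap J|+1)\leq b\,|X\cap J|.$$
In the last step we used that $y\in (X\cap J)\setminus A$. So $y$ is not served.
\hfill$\Box$

\medskip
We want all our tops to have the same size $k$. This forces us to use the block
length
$$b_i=k-i+1$$
for the bottoms of size $i$. Let us fix $1\leq d<k$ and assume that
\begin{equation}\label{eq:room}
(i+1)\,b_i\leq n+1\qquad\mbox{for all }\ d\leq i\leq k-1.
\end{equation}
Then there is room for a set of active positions on each of these levels. The
crucial point is to choose the sets coherently.

\begin{lem}\label{lem:active}
Under the assumption {\rm (\ref{eq:room})} there are sets
$Q_d,\dots,Q_{k-1}\subseteq\Z_n$ with $|Q_i|=(i+1)b_i-1$ that have the following
property. For every arc $J$, every integer $m\geq1$ and every $d\leq i\leq k-2$,
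$$|Q_i\cap J|\geq m\,b_i\qquad\mbox{implies}\qquad
|Q_{i+1}\cap J|\geq m\,b_{i+1}.$$
\end{lem}

\proof
Let $Q_d$ be any set of the prescribed size. Suppose that $Q_i$ has been chosen,
and write $b=b_i$, so that $b_{i+1}=b-1$. The prescribed size of $Q_{i+1}$ is
$|Q_i|-t$, where
$$t=(i+1)b-(i+2)(b-1)=i+2-b.$$

If $t\leq0$, then let $Q_{i+1}$ be any superset of $Q_i$ of the prescribed size.
There is one by (\ref{eq:room}), and the implication is obvious.

Suppose that $t>0$. List the elements of $Q_i$ in their cyclic order as
$q_1,\dots,q_N$, where $N=(i+1)b-1$. Since $b\geq2$, we have $t\leq i$ and
consequently $tb\leq N$. Put
$$Q_{i+1}=Q_i\setminus\{q_b,q_{2b},\dots,q_{tb}\}.$$
In the cyclic list, the distance from one deleted element to the next is either
$b$ or $N-tb+b\geq b$. Thus any $b$ cyclically consecutive members of the list
include at most one deleted element. An arc containing at least $mb$ elements of
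$Q_i$ contains $m$ disjoint groups of $b$ consecutive members of the list. Each
group retains at least $b-1$ of its elements in $Q_{i+1}$, as required.
\hfill$\Box$

\medskip
From now on, for $d\leq|A|=i\leq k-1$, the interval $W(A)$ is the one constructed
with $Q_i$ and $b_i$. Its top has $i+b_i-1=k$ elements. For $|A|\geq k$ we put
$W(A)=\{A\}$. These intervals are far from being disjoint, but they can meet in
only one way.

\begin{prop}\label{prop:meet}
If $d\leq|A|\leq|A'|$ and $W(A)\cap W(A')\neq\emptyset$, then $A'\in W(A)$.
\end{prop}

\proof
If $|A'|\geq k$, then $W(A')=\{A'\}$ and there is nothing to prove. Suppose that
$|A'|\leq k-1$, and let $X$ belong to both intervals. Denote by $M_i(X)$ the set
of elements of $X$ that are served with respect to $Q_i$ and $b_i$. Applying
Lemma~\ref{lem:active} with $m=|X\cap J|$, we see that an arc $J$ showing
$x\in M_i(X)$ also shows $x\in M_{i+1}(X)$. Hence
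$$M_d(X)\subseteq M_{d+1}(X)\subseteq\dots\subseteq M_{k-1}(X).$$
Now Lemma~\ref{lem:read}, used on the two levels $|A|$ and $|A'|$, gives
$$A=M_{|A|}(X)\subseteq M_{|A'|}(X)=A'\subseteq X\subseteq A\cup F(A).$$
This means that $A'\in W(A)$.
\hfill$\Box$

\medskip
Notice that no up-set has appeared in the construction so far. It only enters
when we decide which of the intervals to keep.

\begin{prop}\label{prop:lower}
Assume {\rm (\ref{eq:room})}, and let $\U$ be an up-set on $[n]$ all of whose
members have at least $d$ elements. Then $\U$ can be partitioned into intervals
of the form $W(A)$. In particular, $\sd(\U)\geq k$.
\end{prop}

\proof
Go through the members of $\U$ in order of nondecreasing size. On reaching $A$,
keep $W(A)$ if $A$ lies in none of the intervals kept earlier, and discard it
otherwise. The intervals we keep are contained in $\U$, since $\U$ is an up-set.
They cover $\U$, since $A\in W(A)$. If $W(A)$ is kept before $W(A')$, then
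$|A|\leq|A'|$ and $A'\notin W(A)$. By Proposition~\ref{prop:meet} the two
intervals are then disjoint. All the tops have at least $k$ elements.
\hfill$\Box$

\medskip
We can now prove the formulas (\ref{eq:main}) and (\ref{eq:general}), our main
result.

\begin{prop}\label{prop:main}
For all $1\leq d\leq n$
$$s(n,d)=\min_{d\leq i\leq n}v(n,i)=
\begin{cases}
\left\lfloor\sqrt{4n+5}\right\rfloor-2 & \mbox{if }\ d\leq\sqrt{n+1}-1,\\[1mm]
d+\left\lfloor\dfrac{n-d}{d+1}\right\rfloor & \mbox{if }\ d\geq\sqrt{n+1}-1.
\end{cases}$$
In particular, $s(n)=\lfloor\sqrt{4n+5}\rfloor-2$ for every $n\geq1$.
\end{prop}

\proof
By (\ref{eq:v}), for all integers $k$ and $i\geq0$,
\begin{equation}\label{eq:equiv}
k\leq v(n,i)\qquad\mbox{if and only if}\qquad (i+1)(k-i+1)\leq n+1.
\end{equation}
Let $k=\min_{d\leq i\leq n}v(n,i)$, and note that $k\leq v(n,n)=n$. The up-sets
of Lemma~\ref{lem:upper} with $i\geq d$ are all admitted in (\ref{eq:snd}), so
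$s(n,d)\leq k$. If $k\leq d$, then the partition into one--element intervals
shows that $s(n,d)\geq k$. If $k>d$, then (\ref{eq:room}) holds by
(\ref{eq:equiv}), and Proposition~\ref{prop:lower} gives the same conclusion.
This proves the first equality.

To evaluate the minimum, observe that $v(n,i)=\lfloor\varphi(i+1)\rfloor$ with
$$\varphi(x)=x+\frac{n+1}{x}-2.$$
The function $\varphi$ decreases on $(0,\sqrt{n+1}\,]$ and increases afterwards.
If $d+1\geq\sqrt{n+1}$, the minimum is therefore attained at $i=d$.

Suppose that $d+1\leq\sqrt{n+1}$. The minimum of $v(n,i)$ over all integers
$i\geq0$ is attained when $i+1$ is $\lfloor\sqrt{n+1}\rfloor$ or
$\lceil\sqrt{n+1}\,\rceil$, and both of these values of $i$ lie between $d$ and
$n$. By (\ref{eq:equiv}), our minimum is thus the largest $k$ for which
$$\max_{i\geq0}\,(i+1)(k-i+1)=\left\lfloor\frac{(k+2)^2}{4}\right\rfloor\leq n+1.$$
This inequality says that $(k+2)^2\leq4n+7$. No square is congruent to $2$ or $3$
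modulo $4$, so it is equivalent to $(k+2)^2\leq 4n+5$.

The last statement is the case $d=1$. For $n\geq3$ it is the first line of the
formula. For $n=1,2$ we have $v(n,1)=1=\lfloor\sqrt{4n+5}\rfloor-2$.
\hfill$\Box$

\begin{cor}\label{cor:alg}
Let $k\geq1$. Every nonzero squarefree monomial ideal in $n$ variables has
Stanley depth at least $k$ if and only if $n\geq\lfloor (k+2)^2/4\rfloor-1$.
\hfill$\Box$
\end{cor}

\par\noindent{\bf Remark 1.}
For $k=1,\dots,7$ the thresholds in Corollary~\ref{cor:alg} are $1$, $3$, $5$,
$8$, $11$, $15$, $19$. The bound of \cite{FH} needs $14$ variables for $k=5$ and
$27$ for $k=7$. Let us look at our construction for $n=11$ and $k=5$. The block
lengths on the levels $1,2,3,4$ are $5,4,3,2$, and the numbers of active
positions are $9,11,11,9$. Thus $Q_2=Q_3=\Z_{11}$, and we may take
$Q_4=\Z_{11}\setminus\{3,6\}$. The sets $\{1,3\}$ and $\{1,3,9,10\}$ receive the
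words
$$1\,0\,1\,0\,0\,0\,0\,0\star\star\,\star\qquad\mbox{and}\qquad
1\,0\,1\,0\,0\,0\,0\star1\,1\,0.$$
The two intervals meet and neither contains the other. Still, the bottom of the
second lies in the first, which is all that the greedy selection needs.
\hfill$\Diamond$

\section{Related problems}

\subsection{Ideals generated in a single degree}

Suppose that all the minimal members of $\U$ have exactly $d$ elements. Is it
true that
\begin{equation}\label{eq:pure}
\sd(\U)\geq v(n,d)\;?
\end{equation}
For $d=1$ this follows from the main theorem of \cite{BHKTY}, by which the
nonempty subsets of an $m$--element set form an up-set with
$\sd=\lceil m/2\rceil$. By Proposition~\ref{prop:main} it is also true for
$n\leq d^2+2d$. (For the Veronese ideal itself, \cite{GLS} gives a range of order
$d^{3/2}$.) In these cases (\ref{eq:pure}) is best possible by
Lemma~\ref{lem:upper}.

When $d$ is small, the minimum in (\ref{eq:general}) is attained by Veronese
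ideals of higher degree, and our new condition excludes these. However, an up-set
can imitate one of them by having few members of size $d$ while containing every
set of size $d+1$. This is Tur\'an's hypergraph problem. For $d=4$ a construction
of Giraud \cite{Gi} is just sparse enough to refute (\ref{eq:pure}).

\begin{prop}\label{prop:giraud}
For every even $n\geq6$ there is an up-set $\U_n$ on $[n]$, all of whose minimal
members have four elements, such that
$$\sd(\U_{334})\leq 69<70=v(334,4)$$
and, for all large enough even $n$,
$$\sd(\U_n)<0.198\,n<\frac n5<v(n,4).$$
\end{prop}

\proof
We first recall Giraud's construction. Let $n=2m$, and identify $[n]$ with the
$m$ rows and the $m$ columns of a binary matrix. Choose the matrix so that at
most half of its $2\times2$ submatrices have an even sum of entries. This is
possible, since for a random matrix the expected proportion is one half. Let
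$\cal G$ consist of all sets of four rows, all sets of four columns, and those
sets of two rows and two columns whose submatrix has an even sum. Then
$$\frac{|{\cal G}|}{\binom n4}\leq
\frac{2\binom m4+\frac12\binom m2^2}{\binom{2m}4}
=\frac{5m^2-13m+12}{16m^2-32m+12}\leq\frac5{16},$$
where the last inequality holds for $m\geq3$.

Every $5$--element set contains a member of $\cal G$. This is clear if it has at
least four rows or at least four columns. Otherwise we may assume by symmetry
that it has three rows and two columns. The sums of the three rows over these two
columns cannot have pairwise different parities, and two rows of equal parity
give an even submatrix. Thus the up-set $\U_n$ generated by $\cal G$ consists of
$\cal G$ and of all the sets with at least five elements.

Suppose that $\sd(\U_n)\geq4+r$ for an integer $r\geq1$, and fix a partition
showing this. Give every set of size $4$, $5$ or $6$ the weight $\binom r2$,
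$-(r-1)$ or $1$, respectively, and give all other sets weight zero. We claim that
each interval $[A,B]$ of the partition has nonnegative total weight. If $|A|=4$
and $|B|=4+h$, then $h\geq r$ and the total is
$$\binom r2-(r-1)h+\binom h2=\frac{(h-r)(h-r+1)}2\geq0.$$
If $|A|=5$, the total is $-(r-1)+(|B|-5)\geq0$. If $|A|\geq6$, no negative weight
occurs. Summing over the partition we obtain
$$\binom r2|{\cal G}|-(r-1)\binom n5+\binom n6\geq0.$$
Dividing by $\binom n4$ and using our bound on $|{\cal G}|$, we get
\begin{equation}\label{eq:quad}
\frac5{32}\,r(r-1)-\frac{(r-1)(n-4)}5+\frac{(n-4)(n-5)}{30}\geq0.
\end{equation}

For $n=334$ and $r=66$ the left hand side is $670.3125-4290+3619<0$. Hence
$\sd(\U_{334})\leq69$. For $r=\lfloor0.198\,n\rfloor-4$ the left hand side of
(\ref{eq:quad}) divided by $n^2$ tends to
$$\frac5{32}\,(0.198)^2-\frac{0.198}5+\frac1{30}<-0.0001.$$
Hence $\sd(\U_n)<\lfloor 0.198\,n\rfloor$ for large $n$. Finally,
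$v(n,4)=3+\lfloor(n+1)/5\rfloor>n/5$.
\hfill$\Box$

\medskip
\par\noindent{\bf Remark 2.}
Proposition~\ref{prop:giraud} shows that (\ref{eq:general}) has no literal
analogue for ideals generated in one small degree. It does not tell us the right
answer for that class. We do not know whether (\ref{eq:pure}) holds for $d=2$ or
$d=3$, nor whether for fixed $d\geq 2$ there is always a lower bound linear in
$n$.
\hfill$\Diamond$

\subsection{Submodules of free modules}

The lower bound in (\ref{eq:prev}) was used in \cite{FH} to estimate the Stanley
depth of syzygies. Combined with (\ref{eq:main}), the reduction given there
yields a best possible statement about submodules of free modules. Put $s(0)=0$,
in agreement with (\ref{eq:main}).

\begin{prop}\label{prop:module}
Let $L$ be a $\Z^n$--graded free $R$--module with a finite basis whose degrees
are $0$--$1$ vectors, each having at least $t$ ones. Let $N$ be a nonzero
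submodule of $L$ generated by homogeneous elements whose degrees are $0$--$1$
vectors. Then the Stanley depth of $N$ is at least
$$t+\left\lfloor\sqrt{4(n-t)+5}\right\rfloor-2,$$
and for every $0\leq t\leq n$ this bound is attained.
\end{prop}

\proof
Let $e_1,\dots,e_m$ be the basis, and put
$N_j=N\cap(Re_j\oplus\dots\oplus Re_m)$ and $N_{m+1}=0$. Then $N_j/N_{j+1}$ is
isomorphic to $I_je_j$, where $I_j$ is the monomial ideal formed by the
coefficients of $e_j$ in the elements of $N_j$. Stanley decompositions of these
quotients lift to a Stanley decomposition of $N$. So it is enough to bound the
Stanley depth of each nonzero $I_j$, cf.\ \cite[Section 2]{FH}.

Let $w\in N_j$ be homogeneous, and suppose that the $p^{\rm th}$ coordinate of its
degree is at least $2$. Write $w$ as a homogeneous combination of the generators
of $N$. Every coefficient is divisible by $x_p$, so $w=x_pw'$ with $w'\in N$, and
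clearly $w'\in N_j$. It follows that for each minimal monomial generator $u$ of
$I_j$ the degree of $ue_j$ is a $0$--$1$ vector. Thus $I_j$ is squarefree, and its
generators avoid the $t_j\geq t$ variables that occur in the degree of $e_j$.

Take an optimal partition for the remaining $n-t_j$ variables, and add the $t_j$
avoided ones to every top. This shows that $I_j$ has Stanley depth at least
$t_j+s(n-t_j)$. By (\ref{eq:main}) the function $s$ grows by at most one in each
step, so $t_j+s(n-t_j)\geq t+s(n-t)$.

For equality take $L=Re$, where $e$ has the degree of $x_1\cdots x_t$, and take
$N=Ie$. Here $I$ is generated by an extremal squarefree ideal in the variables
$x_{t+1},\dots,x_n$ (with $I=R$ if $t=n$). Each adjoined variable raises the
Stanley depth by exactly one \cite[Lemma 3.6]{HVZ}, so $N$ has Stanley depth
$t+s(n-t)$.
\hfill$\Box$

\medskip
For instance, let $\dots\to L_2\to L_1\to I\to0$ be the minimal multigraded free
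resolution of a squarefree ideal generated in degrees at least $d$. All its
multidegrees are $0$--$1$ vectors, and those of $L_p$ have at least $d+p-1$ ones.
If the kernel of the map leaving $L_p$ is nonzero, then
Proposition~\ref{prop:module} applies to it with $t=d+p-1$. Its Stanley depth
therefore exceeds $t$ by at least $\lfloor\sqrt{4(n-t)+5}\rfloor-2$, where
\cite{FH} gives about $\sqrt{2(n-t)}$.

\end{document}
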